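\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}

\title{\bf On Feedback Vertex Set:\\ One Scan and One Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cao, Chen, and Liu that the feedback
vertex set problem ({\sc fvs}) can be solved deterministically in time
$O^*(3.83^k)$. After iterative compression, we scan the remaining forest once,
leaves first, and guess the status of a vertex only when three of its earlier
neighbors are still present. The undecided vertices then have degree at most
three, and one count of the edges in a forest bounds the number of guesses.
This count replaces the reduction rules and the measure analysis of earlier
proofs. As in those proofs, the degree-three case is reduced to matroid parity,
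whose polynomial-time solvability is the only result we quote. The argument
gives time $O^*(3.62^k)$ and polynomial space, matching the bound of the
simplest previous proof, due to Kociumaka and Pilipczuk.
\end{abstract}

\section{Introduction}

We consider finite undirected graphs without loops or parallel edges. A set of
vertices that meets every cycle of a graph is a \emph{feedback vertex set}
(FVS). Deciding whether a graph has an FVS of a given size is NP-complete
\cite{karp}. The parameterized problem {\sc fvs} asks, for a graph $G$ on $n$
vertices and an integer $k\ge0$, for an FVS with at most $k$ vertices or a
report that there is none. Figure~\ref{fig:history} lists the main improvements
among its deterministic single-exponential algorithms.\footnote{The notation
$O^*$ hides a factor polynomial in the input size.}

\begin{figure}[ht]
\begin{center}
\begin{tabular}{llr}
\hline
{\bf Authors} & {\bf Complexity} & {\bf Year}\\
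\hline
Guo et al.~\cite{guo} & $O^*(37.7^k)$ & 2006\\
Dehne et al.~\cite{dehne} & $O^*(10.6^k)$ & 2007\\
Chen et al.~\cite{chen} & $O^*(5^k)$ & 2008\\
Cao, Chen, and Liu \cite{ccl} & $O^*(3.83^k)$ & 2010\\
Kociumaka and Pilipczuk \cite{kp} & $O^*(3.62^k)$ & 2014\\
Kociumaka and Pilipczuk \cite{kp} & $O^*(3.592^k)$, computer-aided & 2014\\
Iwata and Kobayashi \cite{ik} & $O^*(3.460^k)$, computer-aided & 2019\\
\hline
\end{tabular}
\end{center}
\caption{Deterministic single-exponential algorithms for {\sc fvs}.}
\label{fig:history}
\end{figure}

With randomization, the bounds $O^*(4^k)$ \cite{becker}, $O^*(3^k)$
\cite{cutcount}, and $O^*(2.7^k)$ \cite{ln} are known. Kundu et
al.~\cite{kundu} have announced subexponential algorithms, conditional on
recently claimed algorithms for counting satisfying assignments. Short
deterministic analyses have also been sought. Cao \cite{naive} showed that
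branching on a vertex of largest degree takes time $O^*(8^k)$, and the
hand-checkable version of the analysis in \cite{ik} gives $O^*(4^k)$.

This paper gives a simpler proof of the $O^*(3.83^k)$ bound of \cite{ccl}. The
same proof yields $O^*(3.62^k)$.

We first recall how the bound has been obtained before. Iterative compression
\cite{reed} leads to the problem {\sc disjoint-fvs}, in which only the vertices
of a given induced forest may be deleted. Chen et al.~\cite{chen} solve it by
branching at the leaves of this forest. Cao, Chen, and Liu \cite{ccl} showed
that the branching can stop once all deletable vertices have degree at most
three, because the problem then reduces to matroid parity. The simplest proof
we know of in the literature is the refinement of their method by Kociumaka and
Pilipczuk \cite{kp}. It has six reduction rules and one branching rule. The
rules force some vertices into the solution, eliminate vertices of degree two
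by an exchange argument, and subdivide edges to create \emph{tents}, which are
deletable vertices of degree three with no deletable neighbor. Progress is
measured by the budget, plus the number of undeletable components, minus the
number of tents. One must check that the rules are safe, that none increases
the measure, that branching decreases it enough, and that an instance of small
measure has no solution.

We keep the outer plan of \cite{ccl}, namely compression first and matroid
parity last, and replace the part in between. The vertices are visited in an
order fixed in advance, and the treatment of a vertex depends only on how many
of its earlier neighbors are still present. No edge is contracted or
subdivided, no exchange argument is made, and neither components nor tents are
tracked. We do not analyze the intermediate instances at all. Instead, we fix a
solution, let it answer the guesses, and count edges once at the end
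(Lemma~\ref{lem:count}).

The scan is closest to the algorithm of \cite{kp}. The costs $1$ and $2$ of the
two answers to a guess, and hence the constant $3.62$, come from that paper,
and postponing a vertex in our scan does the job of its subdivision rule.
Following only a computation that leads to a solution is an idea used in the
kernel bound of \cite{ccl} and, together with a degree count, in \cite{naive}.
Our contribution is the fixed-order scan and the count that makes the rules and
the measure unnecessary.

\section{{\sc disjoint-fvs} and its degree-three case}

For a set $P$ of vertices, a \emph{$P$-FVS} is an FVS contained in $P$. We work
with the following problem.
\begin{quote}
{\sc disjoint-fvs}. The input $(G;V_1,V_2;k)$ consists of a graph $G$, a
partition $(V_1,V_2)$ of its vertices such that $G[V_1]$ is a forest, and an
integer $k\ge0$. Find a $V_1$-FVS with at most $k$ vertices, or report that
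there is none.
\end{quote}

The one result we quote is that linear matroid parity is solvable in polynomial
time. We need it only over the two-element field.

\begin{theorem}[Lov\'asz \cite{lovasz-alg}; see also Gabow and Stallmann
\cite{gs}]\label{thm:parity}
Given pairs $(x_1,y_1),\dots,(x_t,y_t)$ of vectors in $\mathbb F_2^{\,r}$, one
can find in deterministic polynomial time a largest set
$I\subseteq\{1,\dots,t\}$ such that the $2|I|$ vectors $x_i,y_i$ with $i\in I$
are linearly independent.
\end{theorem}

The following consequence is due to \cite{ccl}, and extends a result of
\cite{ueno}. We prove it in full, by a linear-algebra form of the reductions in
\cite{lovasz-app,kp}.

\begin{lemma}\label{lem:cubic}
Let $P$ be a set of vertices of degree at most three in a graph $H$. In
polynomial time one can find a minimum $P$-FVS of $H$, or determine that $H$
has no $P$-FVS.
\end{lemma}

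\begin{proof}
By attaching new pendant vertices, which lie on no cycle, we may assume that
all vertices of $P$ have degree exactly three. Let $K=V(H)\sm P$. If $H[K]$ has
a cycle, there is no $P$-FVS, so assume that $H[K]$ is a forest.

Regard edge sets as vectors in $\mathbb F_2^{E(H)}$. For each vertex $v$, fix a
basis $B_v$ of the space of even-size sets of edges incident to $v$. For
$v\in P$, this basis is a pair of vectors.
\begin{quote}
{\bf Claim.} For $R\subseteq V(H)$, the list of all vectors of the bases $B_v$,
$v\in R$, is linearly independent if and only if $H[R]$ is a forest.
\end{quote}
Indeed, a linear dependency amounts to a choice of an even number of incident
edges at each $v\in R$, not all choices empty, such that every edge is chosen
at both of its ends or at neither. This is the same as a nonempty set of edges
of $H[R]$ in which all degrees are even. Such a set exists exactly when $H[R]$
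has a cycle.

By the claim, the vectors of the bases $B_v$, $v\in K$, are independent. Let
$W$ be their span. For $I\subseteq P$, the claim now shows that $H[K\cup I]$ is
a forest if and only if the $2|I|$ vectors of the pairs $B_v$, $v\in I$, are
independent modulo $W$. Compute the quotient by $W$ with Gaussian elimination,
and find a largest such $I$ by Theorem~\ref{thm:parity}. Then $P\sm I$ is a
minimum $P$-FVS.
\end{proof}

\section{A scanning algorithm for {\sc disjoint-fvs}}

Let $(G;V_1,V_2;k)$ be an instance of {\sc disjoint-fvs}. Order the vertices of
$G$ as follows. List $V_2$ first. Then list $V_1$ by repeatedly removing a
vertex of degree at most one from what remains of the forest $G[V_1]$. In this
order,
\begin{equation}\label{eq:order}
\text{every vertex of $V_1$ has at most one later neighbor in $G$.}
\end{equation}

The algorithm in Figure~\ref{fig:scan} builds three disjoint sets: the deleted
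vertices $X$, the kept vertices $K$, and the postponed vertices $P$. It reads
its guesses from a sequence $\sigma$, in which $1$ means ``delete'' and $2$
means ``keep.''

\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\small
{\bf Algorithm Scan$(\sigma)$}\\
{\sc input}: the ordered instance, and a sequence $\sigma$ of $1$'s and $2$'s.\\
{\sc output}: a $V_1$-FVS of $G$, or ``fail.''
\begin{tabbing}
2.3\quad\=\quad\=\qquad\=\kill
1.\> $X=\emptyset$; \ $K=V_2$; \ $P=\emptyset$;\\
2.\> {\bf for} each $v\in V_1$ in order, with $d$ its number of neighbors in
     $K\cup P$, {\bf do}\\
2.1\>\> {\bf if} $d=0$ {\bf then} skip $v$;\\
2.2\>\> {\bf if} $d=1$ or $d=2$ {\bf then} add $v$ to $P$;\\
2.3\>\> {\bf if} $d\ge3$ {\bf then} read the next term of $\sigma$ (fail if
        none is left),\\
   \>\>\> and add $v$ to $X$ if it is $1$, or to $K$ if it is $2$;\\
3.\> find a minimum $P$-FVS $Y$ of $H=G[K\cup P]$ (fail if there is none);\\
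4.\> return $X\cup Y$.
\end{tabbing}
\end{minipage}}
\end{center}
\caption{The scan for {\sc disjoint-fvs}.}
\label{fig:scan}
\end{figure}

No vertex ever leaves the set in which it is placed. So if $v\in V_1$ ends up
in $H$, the number $d$ computed for $v$ is its number of earlier neighbors in
$H$.

\begin{lemma}\label{lem:sound}
Scan$(\sigma)$ runs in polynomial time, and any set it returns is a $V_1$-FVS
of $G$.
\end{lemma}

\begin{proof}
In $H$, a vertex of $P$ has at most two earlier neighbors and, by
\eqref{eq:order}, at most one later neighbor. Hence step~3 takes polynomial
time by Lemma~\ref{lem:cubic}.

Suppose that a cycle of $G-X$ contains a skipped vertex, and let $v$ be the
earliest one. By \eqref{eq:order}, one of the two neighbors of $v$ on the cycle
is earlier than $v$. That neighbor is neither skipped nor in $X$, so it was in
$K\cup P$ when $v$ was scanned. This contradicts $d=0$. Thus every cycle of
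$G-X$ lies in $H$, and therefore meets $Y$. Finally, $X\cup Y\subseteq V_1$ by
construction.
\end{proof}

The next lemma is the whole analysis of the guesses.

\begin{lemma}\label{lem:count}
If $G$ has a $V_1$-FVS $S$ with $|S|\le k$, then for some sequence $\sigma$
whose terms sum to $k+|V_2|$, Scan$(\sigma)$ returns a set of at most $k$
vertices.
\end{lemma}

\begin{proof}
Run steps 1 and 2, answering each guess by $1$ if $v\in S$ and by $2$
otherwise. At the end, $X\subseteq S$ and $K\cap S=\emptyset$. Let $a=|X|$ and
$b=|K\sm V_2|$ be the numbers of $1$'s and $2$'s used. Let $s=|P\cap S|$ and
$p=|P\sm S|$. Note that $a+s\le k$.

The forest $H-S$ has $|V_2|+b+p$ vertices. We count its edges by their later
ends. In $H$, each vertex of $K\sm V_2$ has at least three earlier neighbors,
and each vertex of $P\sm S$ has at least one. This gives at least $3b+p$ edges
of $H$ whose later end is outside $S$. Such an edge is missing from $H-S$ only
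if its earlier end is in $P\cap S$, and by \eqref{eq:order} this happens for at
most $s$ edges. A forest has no more edges than vertices, so
\[
  3b+p-s\;\le\;|V_2|+b+p .
\]
Hence $2b\le |V_2|+s$, and the answers sum to
\begin{equation}\label{eq:sum}
  a+2b\;\le\;a+s+|V_2|\;\le\;k+|V_2| .
\end{equation}
Let $\sigma$ be the sequence of answers, followed by enough $1$'s to make the
sum $k+|V_2|$. Scan$(\sigma)$ builds the same sets $X$, $K$, and $P$. Since
$P\cap S$ is a $P$-FVS of $H$, step~3 succeeds with $|Y|\le s$, and
$|X\cup Y|\le a+s\le k$.
\end{proof}

Let $\varphi=(1+\sqrt5)/2$, so that $\varphi^2=\varphi+1$.

\begin{theorem}\label{thm:disjoint}
{\sc disjoint-fvs} can be solved in time $O^*(\varphi^{k+|V_2|})$ and
polynomial space.
\end{theorem}

\begin{proof}
We may assume $k\le|V_1|$. Run Scan on each sequence of $1$'s and $2$'s with
sum $k+|V_2|$, one at a time. Output a returned set of size at most $k$ if
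there is one, and otherwise report that no solution exists. This is correct by
Lemmas~\ref{lem:sound} and~\ref{lem:count}. The number $N_r$ of sequences with
sum $r$ satisfies $N_0=N_1=1$ and $N_r=N_{r-1}+N_{r-2}$, so $N_r\le\varphi^r$
by induction.
\end{proof}

\section{The algorithm for {\sc fvs}}

It remains to apply iterative compression \cite{reed} in the usual way
\cite{chen,ccl,kp}.

\begin{lemma}\label{lem:compress}
Given a graph $G=(V,E)$ and an FVS $F$ of size $k+1$, one can find an FVS of
size at most $k$, or determine that there is none, in time
$O^*((2+\varphi)^k)$ and polynomial space.
\end{lemma}

\begin{proof}
For every nonempty $U\subseteq F$, solve the {\sc disjoint-fvs} instance
\[
  \bigl(G-(F\sm U);\ V\sm F,\ U;\ |U|-1\bigr).
\]
A solution to it, together with $F\sm U$, is an FVS of $G$ of size at most $k$.
Conversely, let $S$ be an FVS of $G$ of size at most $k$. Then $U=F\sm S$ is
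nonempty and $|S\sm F|\le|U|-1$, so $S\sm F$ solves the instance for $U$. By
Theorem~\ref{thm:disjoint}, the total time is at most a polynomial times
\[
  \sum_{U\subseteq F}\varphi^{2|U|}=(1+\varphi^2)^{k+1}=(2+\varphi)^{k+1}.
  \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
{\sc fvs} has a deterministic algorithm that uses polynomial space and time
$O^*(3.62^k)$, and in particular time $O^*(3.83^k)$.
\end{theorem}

\begin{proof}
Let $u_1,\dots,u_n$ be the vertices of $G$, and let
$G_i=G[\{u_1,\dots,u_i\}]$. Starting with $F_0=\emptyset$, we compute an FVS
$F_i$ of $G_i$ of size at most $k$ for $i=1,\dots,n$. The set
$F_{i-1}\cup\{u_i\}$ is an FVS of $G_i$. If it has at most $k$ vertices, take
it as $F_i$. Otherwise it has $k+1$ vertices, and we apply
Lemma~\ref{lem:compress}. If some $G_i$ has no FVS of size at most $k$, then
neither has $G$, and we stop. Otherwise we return $F_n$. There are at most $n$
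compressions, and $2+\varphi<3.62$.
\end{proof}

\section{Concluding remarks}

Inequality \eqref{eq:sum} also explains the constant of \cite{ccl}. Together
with $a\le k$, it shows that the number $a+b$ of guesses is at most
$k+|V_2|/2$. Enumerating the sequences by length therefore solves {\sc
disjoint-fvs} in time $O^*(2^{k+|V_2|/2})$, which gives the base
$1+2\sqrt2<3.83$ for {\sc fvs}. Enumerating them by sum, as we did, gives the
base $2+\varphi$ of \cite{kp}.

We have not improved on the running time of \cite{ik}. Nor have we removed
matroid parity, on which the algorithms of \cite{ccl,kp,ik} all rely. It would
be interesting to have an equally short proof of a deterministic bound below
$O^*(4^k)$ that does without it.

\end{document}
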